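\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GHto}{\stackrel{\mathrm{GH}}{\longrightarrow}}
\newcommand{\Fto}{\stackrel{\mathcal{F}}{\longrightarrow}}
\newcommand{\dF}{d_{\mathcal F}}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\mass}{\mathbf M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\diam}{Diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\set}{set}

\begin{document}

\title[Exact Criteria for Convergence]{Exact Criteria for Uniform, Gromov-Hausdorff and Intrinsic Flat Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

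\begin{abstract}
We determine exactly when a sequence of warped products converges uniformly to a given warped product, and exactly when it then converges in the intrinsic flat sense. No upper bound on the warping functions or the volumes is assumed. Over an interval or a circle we also characterize Gromov-Hausdorff convergence and intrinsic flat convergence separately. This yields the sharp $L^p$ exponent in a theorem of Allen and Sormani. For general metric tensors we remove the diameter and boundary hypotheses from the Volume Above Distance Below theorem, and we replace its $C^0$ lower bound by a necessary and sufficient condition.
\end{abstract}

\maketitle

\section{Introduction}

The metric tensors arising in a stability problem are usually controlled by integral estimates, while the desired conclusion concerns distances. Allen and Sormani showed in \cite{AS19} that the two need not match. A narrow valley in a warping function is invisible in $L^p$, and yet it changes both the Gromov-Hausdorff (GH) limit and the intrinsic flat ($\mathcal F$) limit of Sormani and Wenger \cite{SW11}. The main theorem of \cite{AS19} concerns metrics $dr^2+f_j(r)^2\sigma$ on the product of an interval or a circle with a manifold $\Sigma$. It gives uniform, GH and $\mathcal F$ convergence when
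\begin{equation}\label{AS}
0<f_\infty-\tfrac1j\le f_j\le K\qquad\text{and}\qquad f_j\to f_\infty\text{ in }L^2 .
\end{equation}
A second theorem there treats a flat two dimensional base and constant $f_\infty$.

The same authors passed to general metric tensors in \cite{AS20}. Allen, Perales and Sormani then proved the Volume Above Distance Below theorem \cite{APS}: on a closed manifold, $\mathcal F$ convergence follows from $g_j\ge(1-1/j)g_\infty$, convergence of volumes and a diameter bound. Allen and Perales \cite{AP} and Allen and Bryden \cite{AB} allowed a boundary, the latter under a bound on its area. Allen \cite{Al} obtained GH convergence by adding an $L^{p/2}$ bound on $g_j$ with $p$ larger than the dimension. Allen, Sanchez and Torres \cite{AST} proved uniform compactness for warping functions that are bounded below everywhere and bounded above on increasingly dense sets; see \cite{AFPS} for rough metrics. These results give sufficient conditions, and those concerning $\mathcal F$ convergence all keep the volumes bounded.

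Here we find conditions that are both necessary and sufficient. Example~\ref{ex-ridge} shows what they must detect. A ridge of width $w$ and height $H$ on a two dimensional torus always disappears in the GH limit as $w\to0$. It disappears in the $\mathcal F$ limit exactly when $w^2H\to0$, so its area may diverge. Example~\ref{ex-many} shows that no $L^p$ bound is necessary.

Let $(B^k,g_B)$ and $(\Sigma^m,\sigma)$ be smooth, compact, connected, oriented Riemannian manifolds, with $k,m\ge1$ and $n=k+m$. The base $B$ may have boundary and $\Sigma$ is closed. For a continuous $f:B\to(0,\infty)$, let $M_f=B\times_f\Sigma$ be $M=B\times\Sigma$ with the metric $g_B+f^2\sigma$ and its distance $d_f$. Let $U(x,\rho)$ denote a closed ball in $B$. Let $\mu$ be the volume measure of $B$ plus the area measure of $\partial B$, which is counting measure if $k=1$. Define
\begin{equation}
D_f(x,\rho)=\min_{U(x,\rho)}f,\qquad
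\V_\delta(f)=\int_0^\delta\!\!\int_B D_f(x,\rho)^m\,d\mu(x)\,d\rho .
\end{equation}
Up to the factor $\vol(\Sigma)$, the inner integral is the volume plus boundary area that remains after ridges narrower than $\rho$ are shaved off.

Given positive continuous functions $f_j$ and $f_\infty$, we write $M_j,d_j,D_j$ and $M_\infty,d_\infty,D_\infty$ for the associated objects. Put $u_j=\min\{1,|f_j-f_\infty|\}$ and consider three conditions:
\begin{itemize}
\item[(H1)] $\max_B(f_\infty-f_j)_+\to0$.
\item[(H2)] For all $x,y\in B$ we have $\inf_\gamma\int_\gamma(1+u_j)\,ds\to d_B(x,y)$, where $\gamma$ ranges over the curves in $B$ from $x$ to $y$.
\item[(H3)] $\limsup_j\V_1(f_j)\le\V_1(f_\infty)$.
\end{itemize}
Condition (H2) holds whenever $f_j\to f_\infty$ in measure, and it is equivalent to this when $k=1$ (Remark~\ref{r-measure}).

\begin{thm}\label{main}
The distances $d_j$ converge uniformly to $d_\infty$ if and only if \textup{(H1)} and \textup{(H2)} hold. In that case $M_j\GHto M_\infty$, and the following are equivalent:
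\begin{itemize}
\item[(a)] $M_j\Fto M_\infty$;
\item[(b)] $M_j$ has an intrinsic flat limit;
\item[(c)] \textup{(H3)} holds;
\item[(d)] $\lim_{\delta\to0}\limsup_j\V_\delta(f_j)=0$.
\end{itemize}
Moreover, with $\eps_j=\sup|d_j-d_\infty|\to0$ and $C=C(B,\Sigma,f_\infty)$, for large $j$
\begin{equation}\label{twosided}
C^{-1}\V_{\eps_j}(f_j)\le\eps_j+\dF(M_j,M_\infty)\le C\,\V_{\eps_j}(f_j).
\end{equation}
\end{thm}

\begin{cor}\label{cor-Lp}
Assume \textup{(H1)}. If $f_j\to f_\infty$ in measure, then $M_j\to M_\infty$ uniformly and in the GH sense. If $\int_B|f_j-f_\infty|^{p_*}\to0$, where
\[
p_*=\frac{km}{k+1}\ \text{ if }\partial B=\emptyset,\qquad p_*=m\ \text{ if }\partial B\ne\emptyset,
\]
then also $M_j\Fto M_\infty$. For every $B$, $\Sigma$ and $f_\infty$, the exponent $p_*$ cannot be lowered.
\end{cor}

Thus the bound $K$ can be dropped from \eqref{AS} if $L^2$ is replaced by $L^{p_*}$. Over a circle $p_*=(n-1)/2$, which is half of the exponent that volume convergence requires.

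GH and $\mathcal F$ convergence only see isometry classes. In the setting of \eqref{AS} we characterize each of them without assuming uniform convergence.

\begin{thm}\label{thm-1d}
Let $B$ be an interval or a circle.
\begin{itemize}
\item[(i)] $M_j\GHto M_\infty$ if and only if there are isometries $\tau_j$ of $B$ such that the functions $f_j\circ\tau_j$ satisfy \textup{(H1)} and converge to $f_\infty$ in measure.
\item[(ii)] The $M_j$ can be oriented so that $M_j\Fto M_\infty$ if and only if the condition in \textup{(i)} and \textup{(H3)} both hold.
\end{itemize}
\end{thm}

So for these spaces $\mathcal F$ convergence to $M_\infty$ is strictly stronger than GH convergence. The analogous statement with (H2) fails for $k=2$ (Example~\ref{ex-swap}). When $k\ge2$ we do not characterize GH or $\mathcal F$ convergence in the absence of uniform convergence.

Our last theorem concerns arbitrary metric tensors.

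\begin{thm}\label{thm-general}
Let $M^n$ be a compact, connected, oriented manifold, possibly with boundary, with continuous Riemannian metrics $g_j$ and $g_\infty$. Let $\lambda_{j,1}^2,\dots,\lambda_{j,n}^2$ be the eigenvalues of $g_j$ with respect to $g_\infty$, and put $J_j=\prod_i\max\{1,\lambda_{j,i}\}$. Assume
\begin{equation}\label{Jhyp}
\int_M(J_j-1)\,d\vol_{g_\infty}\to0 .
\end{equation}
Then the following are equivalent, and they imply convergence of the volumes:
\begin{itemize}
\item[(a)] $(M,g_j)\Fto(M,g_\infty)$;
\item[(b)] $d_j\to d_\infty$ in measure on $M\times M$;
\item[(c)] $(d_\infty-d_j)_+\to0$ in measure on $M\times M$.
\end{itemize}
\end{thm}

\begin{rmrk}
Since $J_j\le(1+|g_j-g_\infty|)^{n/2}$, \eqref{Jhyp} holds if $g_j\to g_\infty$ in $L^{n/2}$. If $g_j\ge(1-o(1))g_\infty$ and the volumes converge, then both \eqref{Jhyp} and \textup{(c)} hold. So the Volume Above Distance Below theorem needs no diameter bound and no hypothesis on the boundary. An example is offered in \cite{AB} as evidence that a bound on boundary area is needed. For the distance defined in \cite{SW11} it is not, because a collar can be discarded at the cost of its volume, whatever the area of its boundary.
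\end{rmrk}

The proof in \cite{AS19} uses the biLipschitz compactness theorem of Huang, Lee and Sormani \cite{HLS}, which is not available here. We work instead with Kuratowski embeddings, as Gromov did in \cite{Gr}, and flatten the ridges one scale at a time. The sum over scales is in the spirit of Whitney extension and of Harrison and Norton \cite{HN}. For the converse we test fillings against Lipschitz maps to small spheres; compare the filling estimates in \cite{Gr,SW10}. Different scales are detected at different distances from the manifold, so their contributions add. The proof of Theorem~\ref{thm-general} borrows averaging over curves from \cite{AS20} and the good set from \cite{APS}. Another way to identify flat limits, by Lipschitz-volume rigidity, is developed in \cite{BCS,DP,Zu}.

\section{Review}

Distances are infima of lengths of Lipschitz curves. For continuous metric tensors one may equally use piecewise smooth curves \cite{Bu}. In Sections 2--4, $c$ and $C$ are positive constants that depend only on $B$ and $\Sigma$ unless we say otherwise.

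\subsection{Warped Product Spaces}

For bounded $\rho$, the volume of $U(x,\rho)$ is comparable to $\rho^k$. If $x\in\partial B$, the area of $U(x,\rho)\cap\partial B$ is comparable to $\rho^{k-1}$. The function $D_f$ is continuous, and it is nonincreasing in $\rho$. The upper bound below uses the same curves as \cite[Section 3]{AS19}.

\begin{lem}\label{basic}
Let $p=(x,\theta)$, $q=(y,\theta')$, $\ell=d_\sigma(\theta,\theta')$ and $\rho>0$. Then $d_f(p,q)\ge d_B(x,y)$, with equality if $\ell=0$, and
\begin{equation}\label{basic-eq}
\min\{\rho,\,D_f(x,\rho)\ell\}\le d_f(p,q)\le d_B(x,y)+2\rho+D_f(x,\rho)\ell .
\end{equation}
If $\sup_{j,x}D_j(x,\rho)<\infty$ for every $\rho>0$, then a subsequence of $d_j$ converges uniformly to a continuous pseudometric on $M$.
\end{lem}

\begin{proof}
Projection to $B$ does not increase length. A curve from $p$ of length at most $\rho$ stays over $U(x,\rho)$, which gives the lower bound. For the upper bound, move to a minimum point of $f$ on $U(x,\rho)$, cross the fiber there, return to $x$ and continue to $y$. Under the last hypothesis, the upper bound makes the $d_j$ bounded and equicontinuous, so the Arzel\`a-Ascoli theorem applies.
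\end{proof}

\subsection{Gromov-Hausdorff and Intrinsic Flat Convergence}

Uniform convergence of distances implies GH convergence. If the limit is a pseudometric $d$, the GH limit is the quotient $M/d$. We also use that a map of a compact metric space to itself which does not decrease distances is a surjective isometry \cite[Theorems 1.6.14 and 1.6.15]{BBI}.

We use the integral currents of Ambrosio and Kirchheim \cite{AK}. A compact oriented Riemannian manifold carries the current
\[
[[M]](\xi_0,\dots,\xi_n)=\int_M\xi_0\,d\xi_1\wedge\dots\wedge d\xi_n ,
\]
whose mass measure is the volume. Every $n$-current $T$ satisfies
\begin{equation}\label{mass}
|T(\xi_0,\dots,\xi_n)|\le\prod_{i\ge1}\Lip(\xi_i)\int|\xi_0|\,d\|T\|,\qquad
\mass(\Phi_\#T)\le\Lip(\Phi)^n\mass(T).
\end{equation}
The flat distance $d_F^Z(T,T')$ in a complete metric space $Z$ is the infimum of $\mass(P)+\mass(Q)$ over integral currents with $T-T'=P+\partial Q$. The intrinsic flat distance $\dF$ between two integral current spaces is the infimum of $d_F^Z$ over all distance preserving maps into a common $Z$.

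We need two results from \cite{SW11}. First, precompact integral current spaces at distance zero are isometric (Theorem 3.27). Second, if $M_j\Fto X$, then all the spaces embed in a single $Z$ in which their currents converge in $d_F^Z$ (Theorem 4.2). Mass is lower semicontinuous on open sets, so every point of $X$ is then a limit of points of the $M_j$.

\subsection{Two Lemmas on Riemannian Manifolds}

Here $(N^n,g)$ is compact and connected, possibly with boundary, and $g$ is continuous.

\begin{lem}\label{homotopy}
Let $N$ be oriented and let $E$ be a Banach space. If $\Phi,\Psi:N\to E$ are $L$-Lipschitz and $\|\Phi-\Psi\|\le\eps$, then
\[
d_F^E(\Phi_\#[[N]],\Psi_\#[[N]])\le(1+L)^{n+1}\eps\,\big(\vol(N)+\vol(\partial N)\big).
\]
\end{lem}

\begin{proof}
The map $H(t,p)=\Phi(p)+(t/\eps)(\Psi(p)-\Phi(p))$ is $(1+L)$-Lipschitz on the isometric product $[0,\eps]\times N$. Take $Q=H_\#[[[0,\eps]\times N]]$ and $P=H_\#[[[0,\eps]\times\partial N]]$, suitably oriented, and apply \eqref{mass}.
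\end{proof}

For a continuous $u\ge0$ let $d^u(p,q)=\inf_\gamma\int_\gamma(1+u)\,ds$, taken over curves from $p$ to $q$. Clearly $d^u\ge d$.

\begin{lem}\label{average}
If $u_j\ge0$ are continuous and $\int_Nu_j\to0$, then $d^{u_j}\to d$ in measure on $N\times N$.
\end{lem}

\begin{proof}
Fix $\eta>0$ and interior points $p,q$. Push an almost minimizing curve off the boundary and inscribe a polygon in it. This gives vertices $p=p_0,\dots,p_s=q$, with each edge a straight segment in an interior coordinate ball, and total length less than $d(p,q)+\eta$. There are neighborhoods $O_i$ of $p_i$ such that each polygon with vertices $z_i\in O_i$ has length less than $d(z_0,z_s)+\eta$.

Choose the $z_i$ independently and uniformly. The point $(1-t)z_{i-1}+tz_i$ has a density that is bounded uniformly in $t$, because $\max\{t,1-t\}\ge1/2$. So the expected integral of $u_j$ along the polygon tends to $0$. Hence $\int_{O_0\times O_s}(d^{u_j}-d-\eta)_+\to0$. Countably many sets $O_0\times O_s$ cover almost all of $N\times N$, and $\eta$ is arbitrary.
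\end{proof}

\begin{rmrk}\label{r-measure}
Condition \textup{(H2)} says that $d_B^{u_j}\to d_B$ pointwise. Since $d_B^{u_j}\le2d_B$, these functions are uniformly Lipschitz, so pointwise convergence, uniform convergence and convergence in measure agree for them. By Lemma~\ref{average}, \textup{(H2)} therefore holds if $f_j\to f_\infty$ in measure. When $k=1$ the converse holds, because $d_B^{u_j}(x,y)=d_B(x,y)+\int_{[x,y]}u_j$ on short arcs.
\end{rmrk}

\section{Examples}

The examples in this section rely on Theorem~\ref{main}, whose proof does not use them. The cinch of \cite[Example 3.4]{AS19} violates only (H1). The dense valleys of \cite[Example 3.12]{AS19}, compared with $f_\infty=1$, violate only (H2). Our first example can violate only (H3).

\subsection{A Tall Ridge}

\begin{ex}\label{ex-ridge}
Fix $x_0\in B$, with $x_0\in\partial B$ if $\partial B\neq\emptyset$. Let $w_j\to0$ and $H_j\ge1$. Let $0\le\chi_j\le1$ be smooth, equal to $1$ on $U(x_0,2w_j)$ and supported in $U(x_0,3w_j)$. Put $f_j=f_\infty+H_j\chi_j$. Then $d_j\to d_\infty$ uniformly, and $M_j\Fto M_\infty$ if and only if $H_jw_j^{k/p_*}\to0$.
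\end{ex}

\begin{proof}
Conditions (H1) and (H2) hold. We have $D_j\ge H_j$ on $U(x_0,w_j)\times(0,w_j]$. Outside $U(x_0,3w_j)\times(0,Cw_j]$ we have $D_j\le\max f_\infty$. Both sets have $\mu\times d\rho$ measure comparable to $w_j^{km/p_*}$. So for fixed $\delta$ and large $j$, with constants depending also on $f_\infty$,
\[
c\,(H_jw_j^{k/p_*})^m\le\V_\delta(f_j)\le C\big((H_jw_j^{k/p_*})^m+\delta\big).
\]
Now apply criterion (d) of Theorem~\ref{main}.
\end{proof}

If $H_j=w_j^{-k/p_*}$, then $f_j\to f_\infty$ in $L^p$ for all $p<p_*$, and yet no subsequence has an intrinsic flat limit. If $B$ is closed and $H_j^m=w_j^{-k-1/2}$, then $M_j\Fto M_\infty$ while $\vol(M_j)\to\infty$.

\subsection{Many Tall Ridges}

\begin{ex}\label{ex-many}
Let $B$ be a circle and $f_\infty=1$. Add to $f_\infty$ a family of $N_j=\lceil e^{jm}\rceil$ disjoint ridges as above, with $H_j=e^j$ and $w_j=1/(jN_j)$. Then $M_j\to M_\infty$ in all three senses, although $\int f_j^p\to\infty$ for every $p>0$.
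\end{ex}

\begin{proof}
The ridges have total length comparable to $1/j$. So $f_j\to1$ in measure and $\int f_j^p\ge ce^{jp}/j$. Also $\V_\delta(f_j)\le C(\delta+N_jw_j^2e^{jm})\le C(\delta+j^{-2})$.
\end{proof}

\subsection{Exchanging Two Circles}

\begin{ex}\label{ex-swap}
Let $B$ be the torus with metric $dr^2+a(r)^2d\phi^2$, where $a$ is preserved by no nontrivial isometry of the $r$-circle, and let $\Sigma=\mathbb S^1$. Put $f_\infty(r)=a(r+1)$ and $f(r)=a(r-1)$, with all coordinates modulo $2\pi$. Then $M_f$ is isometric to $M_\infty$, but $f\circ\tau\ne f_\infty$ for every isometry $\tau$ of $B$.
\end{ex}

\begin{proof}
The map $(r,\phi,\theta)\mapsto(r+1,\theta,\phi)$ is an isometry from $M_\infty$ to $M_f$. Since $B$ is not flat, the levels of $r$ are the orbits of the identity component of its isometry group. So $\tau$ induces an isometry of the $r$-circle that preserves $a$, and this must be the identity. Hence $f\circ\tau=f\ne f_\infty$.
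\end{proof}

\section{Proof of the Main Theorem}

We first characterize uniform convergence. We then bound the intrinsic flat distance from above and from below in terms of $\V_\delta$.

\subsection{Sufficient Conditions for Uniform Convergence}

\begin{lem}\label{Dconv}
If \textup{(H1)} and \textup{(H2)} hold, then $D_j\to D_\infty$ uniformly on $B\times[\delta,1]$ for every $\delta \in (0,1)$.
\end{lem}

\begin{proof}
The lower bound follows from (H1). Let $0<\eta<\min\{\delta,\diam(B)/2\}$. If $u_j\ge\eta$ on $U(x,\eta)$, then $d_B^{u_j}(x,y)\ge d_B(x,y)+\eta^2$ whenever $d_B(x,y)\ge\eta$. So by Remark~\ref{r-measure}, for large $j$ every ball of radius $\eta$ contains a point where $f_j<f_\infty+\eta$. Every point of $U(x,\rho)$ lies within $\eta$ of the center of such a ball contained in $U(x,\rho)$. Hence $D_j\le D_\infty+\omega(2\eta)+\eta$, where $\omega$ is the modulus of continuity of $f_\infty$.
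\end{proof}

\begin{prop}\label{suff}
If \textup{(H1)} and \textup{(H2)} hold, then $d_j\to d_\infty$ uniformly.
\end{prop}

\begin{proof}
By Lemmas~\ref{basic} and~\ref{Dconv}, it suffices to show that any subsequential uniform limit $d$ equals $d_\infty$. By (H1), $d\ge d_\infty$.

Let $p=(x,\theta)$, $q=(y,\theta')$, $a=d_B(x,y)$ and $\ell=d_\sigma(\theta,\theta')$. We claim that
\begin{equation}\label{local}
d(p,q)\le\sqrt{a^2+K^2\ell^2}\qquad\text{whenever }K>\max_{U(x,a)}f_\infty .
\end{equation}
By continuity we may assume $a>0$. By (H2) there are unit speed curves $\gamma_j$ from $x$ to $y$ with $L(\gamma_j)\to a$ and $\int_{\gamma_j}u_j\to0$. They lie in $U(x,a+o(1))$, so the set of times at which $f_j(\gamma_j)\le K$ has measure $a_j\to a$. Let the fiber coordinate follow a minimizing geodesic from $\theta$ to $\theta'$, with speed $\ell/a_j$ at these times and speed $0$ at all others. The resulting curve in $M_j$ has length at most $(a_j^2+K^2\ell^2)^{1/2}+L(\gamma_j)-a_j$. This proves \eqref{local}.

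Now fix $\eta>0$ and a curve in $M_\infty$. Cut it into pieces so short that, for a piece of length $s$ starting over $x$, we have $f_\infty<(1+\eta)D_\infty(x,s)$ on $U(x,s)$. The endpoints of this piece satisfy $a^2+D_\infty(x,s)^2\ell^2\le s^2$. By \eqref{local}, their $d$-distance is at most $(1+\eta)s$. Summing gives $d\le(1+\eta)d_\infty$.
\end{proof}

\subsection{Necessary Conditions for Uniform Convergence}

\begin{prop}\label{nec}
If $\eps_j=\sup|d_j-d_\infty|\to0$, then \textup{(H1)} and \textup{(H2)} hold.
\end{prop}

\begin{proof}
Let $K=\max f_\infty$. Fix $\rho>0$ and take $\theta,\theta'$ at distance $\ell=\min\{\diam\Sigma,\rho/K\}$. By \eqref{basic-eq},
\[
f_j(x)\ell\ge d_j((x,\theta),(x,\theta'))\ge D_\infty(x,\rho)\ell-\eps_j .
\]
Since $D_\infty(\cdot,\rho)\to f_\infty$ uniformly as $\rho\to0$, this gives (H1).

Fix $\kappa\in(0,1/10)$. Suppose $a=d_B(x,y)>0$ is small, depending only on $\kappa$, $f_\infty$ and $\Sigma$. Then there is a constant $F$ with $F<f_\infty<(1+\kappa)F$ on $U(x,2a)$, and there are $\theta,\theta'$ with $Fd_\sigma(\theta,\theta')=a$. The $d_\infty$-distance from $(x,\theta)$ to $(y,\theta')$ is less than $\sqrt2(1+\kappa)a$. So for large $j$ these points are joined in $M_j$ by a unit speed curve $(\gamma_j,\theta_j)$ of length less than $\sqrt2(1+\kappa)a<2a$. By (H1), $w=F/f_j(\gamma_j)\le1$ along this curve for large $j$. The Cauchy-Schwarz inequality gives
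\[
|\gamma_j'|+F|\theta_j'|\le\sqrt{1+w^2}\le\sqrt2-\tfrac13(1-w).
\]
Integrating, we obtain
\[
\big(L(\gamma_j)-a\big)+\tfrac13\int(1-w)\,dt\le2\kappa a ,
\]
and both terms on the left are nonnegative. Along the curve we also have
\[
u_j\le\min\{1,f_j-F\}+\kappa F\le(1+K)(1-w)+\kappa K .
\]
Hence $\int_{\gamma_j}(1+u_j)\,ds\le(1+8(1+K)\kappa)a$. For arbitrary $x,y$, subdivide a minimizing curve to get
\[
\limsup_jd_B^{u_j}(x,y)\le(1+8(1+K)\kappa)\,d_B(x,y).
\]
Letting $\kappa\to0$ gives (H2).
\end{proof}

\subsection{Bounding the Intrinsic Flat Distance from Above}

\begin{prop}\label{upper}
If $\sup|d_f-d_h|\le\eps\le1$, then
\[
\dF(M_f,M_h)\le C\big(\V_\eps(f)+\V_\eps(h)\big).
\]
\end{prop}

\begin{proof}
Let $T=[[M]]$, and let $E=C^0(M)$ with the supremum norm. The maps $\Phi(p)=d_f(p,\cdot)$ and $\Psi(p)=d_h(p,\cdot)$ are distance preserving on $M_f$ and $M_h$ respectively, and $\|\Phi-\Psi\|\le\eps$.

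For $0<\rho\le1$ choose a maximal $\rho$-separated set $\{x_i\}\subset B$. Choose a partition of unity by $(C/\rho)$-Lipschitz functions $\phi_i$ supported in $U(x_i,2\rho)$. At most $C$ of these supports meet any ball of radius $\rho$. Let $y_i$ minimize $f$ on $U(x_i,3\rho)$, and define
\[
\Phi_\rho(x,\theta)=\sum_i\phi_i(x)\,\Phi(y_i,\theta).
\]
If $\phi_i(x)\ne0$, then $d_B(x,y_i)\le5\rho$ and $f(y_i)\le D_f(x,\rho)$. Therefore
\[
\|\Phi_\rho-\Phi\|\le5\rho,\qquad
\|\Phi_\rho(x,\theta)-\Phi_\rho(x,\theta')\|\le D_f(x,\rho)\,d_\sigma(\theta,\theta').
\]
If $d_B(x,x')\le\rho$, then
\[
\Phi_\rho(x,\theta)-\Phi_\rho(x',\theta)=\sum_i\big(\phi_i(x)-\phi_i(x')\big)\big(\Phi(y_i,\theta)-\Phi(x,\theta)\big)
\]
has norm at most $Cd_B(x,x')$. So $\Phi_\rho$ is $C$-Lipschitz on $M_\psi$ for every continuous $\psi\ge D_f(\cdot,\rho)$. We apply Lemma~\ref{homotopy} on such spaces $M_\psi$, noting that
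\[
\vol(M_\psi)+\vol(\partial M_\psi)=\vol(\Sigma)\int_B\psi^m\,d\mu .
\]

Taking $\psi=D_f(\cdot,\rho/2)$ gives
\[
d_F^E\big((\Phi_\rho)_\#T,(\Phi_{\rho/2})_\#T\big)\le C\rho\int_BD_f(x,\rho/2)^m\,d\mu
\le C\int_{\rho/4}^{\rho/2}\!\int_BD_f(x,s)^m\,d\mu\,ds .
\]
Taking $\psi=f$ shows that $d_F^E((\Phi_\rho)_\#T,\Phi_\#T)\to0$ as $\rho\to0$. Summing over $\rho=\eps,\eps/2,\dots$ we find
\[
d_F^E\big(\Phi_\#T,(\Phi_\eps)_\#T\big)\le C\,\V_\eps(f).
\]
The same holds for $\Psi$ and $h$. Finally, $\|\Phi_\eps-\Psi_\eps\|\le11\eps$. Taking $\psi=\max\{D_f(\cdot,\eps),D_h(\cdot,\eps)\}$ bounds the flat distance between $(\Phi_\eps)_\#T$ and $(\Psi_\eps)_\#T$ by $C(\V_\eps(f)+\V_\eps(h))$. The triangle inequality completes the proof.
\end{proof}

\subsection{Bounding the Intrinsic Flat Distance from Below}

Let $Y$ be either $B$ or $\partial B$, with its own Riemannian measure. Put $N=Y\times\Sigma$ and $l=\dim N$. Fix a unit vector $e\in\R^{l+1}$, and let $S_\rho$ be the sphere of radius $\rho$ about $\rho e$. Note that $0\in S_\rho$.

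\begin{lem}\label{wrap}
For $0<\rho\le1$ there is a $C$-Lipschitz map $\xi:(N,d_f)\to S_\rho$, vanishing on $\partial N$, whose degree $\nu_\rho\ge0$ satisfies
\begin{equation}\label{degree}
\int_YD_f(x,2\rho)^m\le C(\nu_\rho\rho^l+1).
\end{equation}
\end{lem}

\begin{proof}
Let $\{x_i\}\subset Y$ be a maximal $\rho$-separated set for $d_B$, and put $t_i=D_f(x_i,\rho)$. Suppose $t_i\ge\rho$. In a fixed finite atlas, $Y\cap U(x_i,\rho/3)$ contains a coordinate cube of side $c\rho$ lying in the interior of $Y$. Divide a fixed coordinate cube of $\Sigma$ into $\lfloor t_i/\rho\rfloor^m$ equal cubes. In the metric $g_B+t_i^2\sigma$, the products of these cubes with the cube in $Y$ are uniformly biLipschitz to $[0,\rho]^l$.

Map each product onto $S_\rho$ with degree one, sending its boundary to $0$, by rescaling a fixed Lipschitz map. Extend by $0$ to get $\xi^i:N\to S_\rho$. For $p=(y,\theta)$ and $q=(y',\theta')$ we have
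\[
|\xi^i(p)-\xi^i(q)|\le C\big(d_B(y,y')+t_i\,d_\sigma(\theta,\theta')\big).
\]
When $Y=\partial B$ this uses $\min\{1,d_{\partial B}\}\le Cd_B$.

Suppose $\xi^i(p)\ne0$ and $d_f(p,q)<\rho/2$. Then $D_f(y,\rho/2)\ge t_i$, so \eqref{basic-eq} gives $t_id_\sigma(\theta,\theta')\le d_f(p,q)$. Since also $|\xi^i|\le2\rho$, the map $\xi^i$ is $C$-Lipschitz for $d_f$. The $\xi^i$ have disjoint supports, so their sum $\xi$ is a $C$-Lipschitz map to $S_\rho$. Its degree is $\nu_\rho=\sum_i\lfloor t_i/\rho\rfloor^m$.

On $U(x_i,\rho)$ we have $D_f(\cdot,2\rho)\le t_i$. These balls cover $Y$, and there are at most $C\rho^{m-l}$ of them. Hence
\[
\int_YD_f(x,2\rho)^m\le C\rho^{l-m}\sum_it_i^m
\le C\rho^l\sum_i\big(\lfloor t_i/\rho\rfloor^m+1\big)\le C(\nu_\rho\rho^l+\rho^m).\qedhere
\]
\end{proof}

\begin{prop}\label{lower}
Let $X$ be any $n$ dimensional integral current space, with current $T'$. For $0<\delta\le1$,
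\[
\V_\delta(f)\le C\Big(\dF(M_f,X)+\delta\big(1+\mass(T')+\mass(\partial T')\big)\Big).
\]
\end{prop}

\begin{proof}
Embed $M_f$ and $X$ in a complete space $Z$ by distance preserving maps. Let $R=T'$ if $Y=B$, and $R=\partial T'$ if $Y=\partial B$. Suppose $[[N]]-R=P+\partial Q$.

Fix a smooth function $b$ on $\R^{l+1}$ with integral $1$, supported in $\{|y-e|\le1/2\}$. Put
\[
\beta_\rho(y_0,\dots,y_l)=\int_{-\infty}^{y_0}b\big((s,y_1,\dots,y_l)/\rho\big)\,ds .
\]
Then $|\beta_\rho|\le C\rho$. By Stokes' theorem, $\beta_\rho\,dy_1\wedge\dots\wedge dy_l$ has integral $\rho^{l+1}$ over $S_\rho$.

Let $\xi=(\xi_0,\dots,\xi_l)$ be the map of Lemma~\ref{wrap}. Extend each $\xi_i$ to a $C$-Lipschitz function on $Z$ bounded by $2\rho$, and multiply it by $(1-\dist(\cdot,N)/\rho)_+$. The extended map is $C$-Lipschitz. It takes values in $S_\rho$ on $N$, and also wherever $\dist(\cdot,N)\ge\rho$. Since $b(\cdot/\rho)$ vanishes within $\rho/2$ of $S_\rho$, the function $b(\xi/\rho)$ vanishes outside the shell
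\[
Z_\rho=\{z:\ c\rho\le\dist(z,N)\le\rho\}.
\]
Evaluate the currents on $(\beta_\rho\circ\xi,\xi_1,\dots,\xi_l)$. The current $[[N]]$ gives $\nu_\rho\rho^{l+1}$. By the chain rule \cite[Theorem 3.5]{AK}, $\partial Q$ gives $Q(b(\xi/\rho),\xi_0,\dots,\xi_l)$. So by \eqref{mass},
\begin{equation}\label{onescale}
\nu_\rho\rho^{l+1}\le C\rho\big(\mass(R)+\mass(P)\big)+C\|Q\|(Z_\rho).
\end{equation}

By \eqref{degree}, $\int_{2\rho}^{4\rho}\int_YD_f^m\le C(\nu_\rho\rho^{l+1}+\rho)$. Sum this over $\rho=\delta/4,\delta/8,\dots$ and use \eqref{onescale}. No point of $Z$ lies in more than $C$ of the corresponding shells. Taking the infimum over $P$ and $Q$, we obtain
\[
\int_0^\delta\!\!\int_YD_f^m\le C\Big(d_F^Z([[N]],R)+\delta\big(1+\mass(R)\big)\Big).
\]
Taking boundaries does not increase $d_F^Z$. Add the estimates for $Y=B$ and $Y=\partial B$, and take the infimum over $Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{cor-Lp}}

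\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion is Propositions~\ref{suff} and~\ref{nec}. Now assume (H1) and (H2). By Lemma~\ref{Dconv}, for each $\delta\in(0,1)$,
\[
\limsup_j\V_1(f_j)-\V_1(f_\infty)=\limsup_j\V_\delta(f_j)-\V_\delta(f_\infty).
\]
Letting $\delta\to0$ shows that (c) and (d) are equivalent. If (d) holds, then $\V_{\eps_j}(f_j)\to0$, and Proposition~\ref{upper} gives (a). Clearly (a) implies (b). Proposition~\ref{lower} shows that (b) implies (d).

The lower bound in \eqref{twosided} is Proposition~\ref{lower} with $X=M_\infty$. For the upper bound, (H1) shows that $\eps_j+\V_{\eps_j}(f_\infty)\le C(B,\Sigma,f_\infty)\,\V_{\eps_j}(f_j)$ for large $j$. Combine this with Proposition~\ref{upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-Lp}]
The first claim follows from Remark~\ref{r-measure}, and sharpness follows from Example~\ref{ex-ridge}. It remains to verify (d) under $L^{p_*}$ convergence. Put
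\[
K=1+\max f_\infty,\qquad v_j(t)=\vol_B\{f_j>t\},\qquad e_j=\int_{\{f_j>K\}}f_j^{p_*}.
\]
Where $f_j>K$ we have $f_j\le K|f_j-f_\infty|$, so $e_j\to0$.

If $D_j(x,\rho)>t$ with $\rho\le1$, then $f_j(x)>t$ and $c\rho^k\le v_j(t)$. So the set of such $(x,\rho)$ has $\vol_B\times d\rho$ measure at most $Cv_j(t)^{1+1/k}$. If $\partial B\ne\emptyset$, choose a collar $z:\partial B\times[0,1]\to B$ with $d_B(x,z(x,\rho))\le\rho$. Then $D_j(x,\rho)\le f_j(z(x,\rho))$, so the boundary contributes at most $Cv_j(t)$. In both cases
\[
(\mu\times d\rho)\{D_j>t,\ \rho\le1\}\le Cv_j(t)^{m/p_*}.
\]
For $t\ge K$ we have $t^{p_*}v_j(t)\le e_j$. Since $m/p_*\ge1$,
\begin{align*}
\V_\delta(f_j)&\le K^m\mu(B)\delta+C\int_K^\infty t^{m-1}v_j(t)^{m/p_*}\,dt\\
&\le K^m\mu(B)\delta+Ce_j^{m/p_*-1}\int_K^\infty t^{p_*-1}v_j(t)\,dt
\le K^m\mu(B)\delta+Ce_j^{m/p_*}.
\end{align*}
This gives (d).
\end{proof}

\section{Warping over an Interval or a Circle}

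In this section we prove Theorem~\ref{thm-1d}. Sufficiency follows from Theorem~\ref{main}, since $M_{f_j\circ\tau_j}$ is isometric to $M_j$ and $\V_1(f_j\circ\tau_j)=\V_1(f_j)$.

For necessity, assume that $M_j\GHto M_\infty$, or that $M_j\Fto M_\infty$ for some orientations. We show that every subsequence has a further subsequence, and an isometry $\tau$ of $B$, for which $d_{f_j\circ\tau}\to d_\infty$ uniformly. It then follows that $\inf_\tau\sup|d_{f_j\circ\tau}-d_\infty|\to0$, and Theorem~\ref{main} with Remark~\ref{r-measure} gives the stated conditions. We pass to subsequences freely below.

Let $\Lambda$ be the length of $B$. We call the curves $B\times\{\theta\}$ radial. For a constant $a$, we write $\bar d_a$ for the distance of the isometric product $\bar M_a=B\times_a\Sigma$.

\subsection{A Uniform Limit}

We claim that $\sup_{j,r}D_j(r,\rho)<\infty$ for each $\rho>0$. In the GH case, the $\rho$-separated subsets of the $M_j$ have bounded cardinality. If $D_j(r_j,\rho)\to\infty$, then by \eqref{basic-eq} any finite subset of $\Sigma$, placed over $r_j$, is eventually $\rho$-separated. This is a contradiction. In the $\mathcal F$ case, Proposition~\ref{lower} bounds $\V_1(f_j)$, and $c\rho^2D_j(r,2\rho)^m\le\V_1(f_j)$ for $\rho\le1$.

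By Lemma~\ref{basic} we may assume that $d_j$ converges uniformly to a continuous pseudometric $d$. Define
\[
h(r)=\sup_{\rho>0}\liminf_jD_j(r,\rho)\in[0,\infty].
\]
This function is lower semicontinuous, so it attains a minimum $a$ at some $r_*$. By compactness $a\le\liminf_j\min f_j<\infty$, and hence $d\ge\bar d_a$.

By \eqref{basic-eq}, on the fiber over $r$ we have $d\le h(r)d_\sigma$. For each $t<h(r)$ we also have $d\ge\min\{\rho,td_\sigma\}$ there, for some $\rho>0$. So a curve in this fiber has $d$-length equal to $h(r)$ times its $\sigma$-length. The quotient $M/d$ collapses exactly the fibers over $\{h=0\}$.

\subsection{No Collapse}

\begin{lem}
There are a closed set $A\subset M$ containing $\{h>0\}\times\Sigma$ and a surjection $\Psi:A\to M_\infty$ with $d_\infty(\Psi p,\Psi q)=d(p,q)$.
\end{lem}

\begin{proof}
In the GH case take $A=M$, by uniqueness of GH limits.

In the $\mathcal F$ case, take embeddings $\varphi_j:M_j\to Z\supset M_\infty$ for which the currents converge in $d_F^Z$. The functions $d_Z(\varphi_j(p),z)$ on $M\times M_\infty$ are bounded and equicontinuous, so we may assume that they converge uniformly. Let $A$ be the set of $p$ for which $\varphi_j(p)$ converges to a point $\Psi(p)\in M_\infty$. Then $A$ is closed and $\Psi$ preserves distances. It is onto because every point of $M_\infty$ is a limit of points of the $M_j$.

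Suppose that $p=(r,\theta)\notin A$ and $h(r)>0$. Then $p$ has a neighborhood $O$ on which, for large $j$, both $f_j$ and $\dist(\varphi_j(\cdot),M_\infty)$ exceed a positive constant. Choose smooth $\xi_0,\dots,\xi_n$ supported in $O$ with $\int_M\xi_0\,d\xi_1\wedge\dots\wedge d\xi_n=1$. They are uniformly Lipschitz on the $M_j$. So for large $j$ they extend to uniformly bounded, uniformly Lipschitz functions on $Z$ that vanish on $M_\infty$. On this tuple the currents of $M_j$ and $M_\infty$ differ by $\pm1$. By \eqref{mass}, this contradicts flat convergence.
\end{proof}

\begin{lem}
We have $a>0$. Hence $\Psi:(M,d)\to M_\infty$ is an isometry.
\end{lem}

\begin{proof}
If $h\equiv0$, then $M_\infty$ is isometric to a subset of $B$, which is impossible. Suppose $a=0$, and let $I\neq B$ be a component of $\{h>0\}$. Then $\Psi(I\times\Sigma)$ is open in $M_\infty$ and homeomorphic to $I\times\Sigma$. Its frontier consists of one or two points, namely the collapsed fibers at the ends of $I$. A finite set does not disconnect $M_\infty$, so these points form the entire complement.

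If $B$ is an interval, the boundary of $M_\infty$ minus finitely many points is disconnected. But $I\times\Sigma$ has at most one boundary component. If $B$ is a circle, then $M_\infty$ is the suspension of $\Sigma$, possibly with its poles identified. The suspension is simply connected, and identifying its poles creates a local cut point. Neither space is homeomorphic to $\mathbb S^1\times\Sigma$.
\end{proof}

\subsection{Identifying the Limit}

Both $d$ and $d_\infty$ dominate an isometric product metric. So in either space, a curve of length $\Lambda$ whose projection to $B$ has length at least $\Lambda$ has constant $\theta$.

It follows that $\Psi$ permutes the radial curves when $B$ is an interval, because it permutes the two boundary components. When $B$ is a circle, the same conclusion holds if $\Psi$ or $\Psi^{-1}$ sends radial circles to loops of nonzero degree in $B$. This leaves two cases.

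\smallskip
\emph{Case 1: $\Psi$ permutes the radial curves.} Then
\[
\Psi^{-1}(r,\theta)=(\pm r+s(\theta),\psi(\theta)).
\]
The first component is $1$-Lipschitz on $M_\infty$. So $1+f_\infty^{-2}|\nabla s|^2\le1$ almost everywhere, and $s$ is constant. Thus $\Psi^{-1}=(\tau,\psi)$ for an isometry $\tau$ of $B$.

Comparing lengths in the fiber over $\tau^{-1}(r_*)$ shows that $\psi$ multiplies all $\sigma$-lengths by a constant. Since $\psi$ is a homeomorphism of the compact space $\Sigma$, it is an isometry. Therefore $d_{f_j\circ\tau}(p,q)=d_j(\Psi^{-1}p,\Psi^{-1}q)$, which converges uniformly to $d_\infty(p,q)$.

\smallskip
\emph{Case 2: $B$ is a circle and both degrees vanish.} Radial circles are shortest in their free homotopy classes. So through every point of $(M,d)$ passes a loop $(r(t),\theta(t))$ of length $\Lambda$ and of degree zero in $B$ that is shortest in its class. It is homotopic to $(r_*,\theta(t))$. Writing $L_B$ and $L_\sigma$ for the lengths of its projections, we get
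\[
\sqrt{L_B^2+a^2L_\sigma^2}\le\Lambda\le aL_\sigma .
\]
So $r(t)$ is constant and $h(r)L_\sigma=\Lambda=aL_\sigma$. Hence $h\equiv a$. The same argument in $M_\infty$ shows that $f_\infty$ is a constant $b$.

Now $\Psi:\bar M_a\to\bar M_b$ is $1$-Lipschitz along radial curves and along fibers. So it is Lipschitz, and its Jacobian is at most $1$ by Hadamard's inequality. It is onto, so comparing volumes gives $b\le a$. Then
\[
\bar d_b(\Psi p,\Psi q)=d(p,q)\ge\bar d_a(p,q)\ge\bar d_b(p,q).
\]
Thus $\Psi$ does not decrease distances on the compact space $\bar M_b$, so it is an isometry of $\bar M_b$. Hence $d=\bar d_b=d_\infty$, and we may take $\tau$ to be the identity. This completes the proof of Theorem~\ref{thm-1d}. \qed

\section{General Metric Tensors}

In this section we prove Theorem~\ref{thm-general}. Here $M_j=(M,g_j)$ and $T=[[M]]$. Integrals are taken with respect to $g_\infty$, the measure $\nu$ is its normalized volume, and constants may depend on $(M,g_\infty)$.

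Since $|v|_{g_j}\le J_j|v|_{g_\infty}$, Lemma~\ref{average} with $u_j=J_j-1$ shows that
\begin{equation}\label{above}
(d_j-d_\infty)_+\to0\quad\text{in measure}.
\end{equation}
In particular (b) and (c) are equivalent.

\subsection{Distances on a Good Set}

\begin{lem}\label{good}
Every subsequence has a further subsequence with the following property. There are a pseudometric $d\le d_\infty$, sets $W_j$ with $\nu(W_j)\to1$, and positive $\eps_j\to0$ such that $|d_j-d|\le\eps_j$ on $W_j\times W_j$.
\end{lem}

\begin{proof}
By \eqref{above} there are positive $\eta_j\to0$ such that $G_j=\{d_j>d_\infty+\eta_j\}$ has $\nu\times\nu$ measure at most $\eta_j^2$. Let $W_j$ be the set of $p$ with $\nu\{q:(p,q)\in G_j\}\le\eta_j$. Then $\nu(M\setminus W_j)\le\eta_j$.

Choose $r_j\to0$ so that every $d_\infty$-ball of radius $r_j$ has measure greater than $2\eta_j$. For $p,q\in W_j$ there is then a point $z$ within $r_j$ of $p$ with $(p,z),(q,z)\notin G_j$. Hence
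\[
d_j(p,q)\le d_\infty(p,q)+2r_j+2\eta_j .
\]
Also $W_j$ is $r_j$-dense. Choose $\pi_j:M\to W_j$ that fixes $W_j$ and moves points by at most $r_j$. The pseudometrics $d_j(\pi_j\cdot,\pi_j\cdot)$ are at most $d_\infty+4r_j+2\eta_j$. By a diagonal argument, a subsequence converges on a countable dense set. By the triangle inequality it converges uniformly, to some $d\le d_\infty$.
\end{proof}

\subsection{The Intrinsic Flat Limit}

\begin{prop}\label{glimit}
In Lemma~\ref{good}, let $X=M/d$ with projection $\pi$. Then the subsequence converges in the intrinsic flat sense to $(\set(\pi_\#T),d,\pi_\#T)$.
\end{prop}

\begin{proof}
Extend $d_j$ and $d$ to a metric on $M_j\sqcup X$ by declaring the distance from $p\in M_j$ to $\pi(q)$ to be
\[
\inf_{w\in W_j}\big(d_j(p,w)+\eps_j+d(w,q)\big).
\]
Embed this space isometrically in a Banach space $E$. We obtain a distance preserving map $\Phi:M_j\to E$ and a map $\Psi:M\to X\subset E$, with $\|\Phi-\Psi\|\le\eps_j$ on $W_j$.

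Let $R$ be the radial retraction of $E$ onto the ball of radius $2\eps_j$, which is $2$-Lipschitz. Put $\Phi'=\Psi+R\circ(\Phi-\Psi)$. The maps $\Phi,\Phi',\Psi$ are $5$-Lipschitz for $\hat g_j=g_j+g_\infty$. The volume element of $\hat g_j$, on $M$ or on any hypersurface, is at most $2^{n/2}J_j$ times that of $g_\infty$. Since $\Phi'=\Phi$ on an open set containing $W_j$, \eqref{Jhyp} gives
\[
\mass(\Phi_\#T-\Phi'_\#T)\le C\int_{M\setminus W_j}J_j\to0 .
\]

If $M$ is closed, put $M'=M$. Otherwise fix a collar $\partial M\times[0,1]$ and let $s_j=1/j+\int_M(J_j-1)$. By Fubini's theorem, for large $j$ there is $t_j\in(0,s_j)$ with $\int_{\partial M\times\{t_j\}}J_j\le C$. Put $M'=M\setminus(\partial M\times[0,t_j))$.

The images of $T-[[M']]$ under $\Phi'$ and $\Psi$ have mass at most $C\int_{M\setminus M'}J_j\to0$. The manifold $(M',\hat g_j)$ has bounded volume and bounded boundary area, and $\|\Phi'-\Psi\|\le2\eps_j$. So Lemma~\ref{homotopy} gives
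\[
d_F^E\big(\Phi'_\#[[M']],\Psi_\#[[M']]\big)\le C\eps_j .
\]
Altogether $d_F^E(\Phi_\#T,\Psi_\#T)\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-general}}

If (b) holds, then $d=d_\infty$ for every subsequence as in Lemma~\ref{good}. So (a) follows from Proposition~\ref{glimit}.

Conversely, assume (a) and take any such subsequence. By Proposition~\ref{glimit} and uniqueness of intrinsic flat limits, there is a distance preserving map $\iota:M_\infty\to X$. Choose any map $F:M\to M$ with $\pi\circ F=\iota$. Then
\[
d_\infty(Fp,Fq)\ge d(Fp,Fq)=d_\infty(p,q).
\]
Since $M_\infty$ is compact, $F$ is a surjective isometry. So equality holds throughout, and $d=d_\infty$. As the subsequence was arbitrary, (b) follows.

Finally, $\vol(M_j)\le\int_MJ_j\to\vol(M_\infty)$. Under (a), lower semicontinuity of mass gives $\liminf_j\vol(M_j)\ge\vol(M_\infty)$, so the volumes converge. \qed

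\end{document}
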